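\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,cite}

\title{Multi-user multi-connectivity with imperfect phase synchronization: a square-root law for arbitrary codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{Pr}}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\rank}{\mathrm{rank}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\maketitle

\begin{abstract}
This study determines, up to logarithmic factors, how much spatial multiplexing cooperating transmitters can deliver without perfect phase synchronization. We consider $L$ transmitters and $K$ receivers, all with one antenna, on a block fading channel. The channel coefficients are nonzero, and the transmitters know them except for a random phase error. We prove that, for every coherence time and every code, the sum multiplexing gain is $O(\sqrt K\log K\log(KL))$. This holds for any fixed density of the phase errors, however concentrated. If the errors shrink with the SNR $P$ as $P^{-\alpha/2}$, the bound grows by only $2\alpha K$. On full-rank channels with long coherence time, explicit schemes approach $\max\{\sqrt K/2,\alpha K\}$, so both terms are necessary. The converse rests on an inverse theorem whose constants do not depend on the dimension: if a randomly phased sum of arbitrarily dependent vectors has small entropy, then a little side information confines all of them to an ellipsoid whose log-volume essentially does not exceed that entropy.
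\end{abstract}

\section{Introduction}
Access points that share their data and know the channel exactly act as one large array, and the sum capacity of their downlink grows linearly with the number of users \cite{caire}. This requires a common carrier phase reference, which is costly to maintain \cite{rogalin}. Miretti, Caire, and Sta\'nczak \cite{miretti} argue that such a reference is unlikely to be available in early mmWave/sub-THz networks. They propose a block fading model in which the transmitters know which links are blocked but do not know the phases, and they show that a single user still obtains the full macrodiversity gain and a sizeable SNR gain.

That analysis leaves out multi-user interference, which is the main reason for synchronizing a network in the first place. We ask how much of the multiplexing gain survives without accurate phases, and in particular whether some sophisticated code could make synchronization unnecessary.

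\subsection{Summary of prior studies}
Many transmission schemes tolerate unknown phases. Examples include power and rate splitting \cite{xu,mosquera}, non-coherent transmission in cell-free networks \cite{ozdogan}, and space-time coding across access points \cite{kadan,freitas}. The broadcast channel with known magnitudes and unknown phases is formulated in \cite{mosquera}, where its capacity region is noted to be unknown even for two users.

The available converses concern other kinds of channel state information at the transmitters (CSIT). The multiplexing gain equals one under isotropic fading \cite{jafargoldsmith}. Lapidoth, Shamai, and Wigger \cite{lsw} conjectured the same collapse under finite precision CSIT, and Davoodi and Jafar \cite{ais} proved it for coefficients with a bounded joint density. At the other extreme, if the channel lies in a known finite set of generic states, the gain is at least $KL/(K+L-1)$ \cite{gou,maddah}. For sufficiently many states, this matches an outer bound of the type introduced in \cite{wsk}.

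\subsection{Limitations of prior studies}
Phase uncertainty falls between these two extremes. It has a continuum of states, but it violates the density assumption of \cite{ais} twice: a coefficient of known magnitude lies on a circle, and it is constant over a block of $T$ channel uses. A single unknown real number thus acts on $2T$ real signal dimensions. These differences matter. Coherence time is known to affect the multiplexing gain of some networks \cite{coherence}, and Section~\ref{sec:schemes} shows that the collapse does not occur in our model. The only outer bounds that we know to apply to arbitrary codes are those of the type in \cite{wsk}, and they are linear in $K$ when $L\geq K$. They do not decide whether linear scaling requires phase synchronization.

\subsection{Contributions of this study}
We prove that it does. Our main result, Proposition~\ref{prop:main}, bounds the sum multiplexing gain of every code by
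\begin{equation*}
2\alpha K+c_0\sqrt K\,\log(2K)\log(2KL),
\end{equation*}
where the phase errors have size $P^{-\alpha/2}$ and $c_0$ is an absolute constant. No linearity or Gaussianity is assumed, codewords may span many fading blocks, and the bound does not depend on $T$. Two linear schemes show that it is tight up to the factor $2$ and the logarithms, which we do not remove. For a multi-user version of the channel in \cite{miretti} with finite blockage attenuation, polynomially many transmitters, and long blocks, the multiplexing gain is therefore $K^{1/2+o(1)}$.

The technical core is an inverse theorem for entropy, Proposition~\ref{prop:inverse}. Its proof is self-contained, but it borrows several ideas. It starts from a collision estimate in the spirit of \cite{ais}. The conditionally independent copies come from the entropic Balog--Szemer\'edi--Gowers lemma \cite{tao}, and the alternation of copying and conditioning is inspired by \cite{ggmt}. Proposition~\ref{prop:gauss} can be read as an entropic counterpart of Flanders' structure lemma for spaces of matrices of low rank \cite{flanders}. Trading side information against an ellipsoid resembles the decompositions in \cite{eldan}.

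\subsection{Outline and notation}
Section~\ref{sec:model} introduces the channel and states the results. Section~\ref{sec:converse} develops the converse, Section~\ref{sec:schemes} gives the matching schemes, and Section~\ref{sec:conclusion} concludes. The longer proofs are in the appendix.

Logarithms are in base $2$, $j$ is the imaginary unit, and $(\cdot)^*$ is complex conjugation. The symbol $\|\cdot\|$ stands for the Euclidean or Frobenius norm, and $\lfloor\cdot\rfloor$ acts entrywise. The matrix $[\vec A,\vec B]$ has the columns of $\vec A$ followed by those of $\vec B$.

\section{Block fading channels with phase errors}
\label{sec:model}

\subsection{System architecture}
A central encoder holds independent uniform messages $W_1,\ldots,W_K$ and forms the signals of $L$ transmitters. Receiver $k$ wants $W_k$. As in \cite{miretti}, every node has one antenna port, and the receivers know the channel perfectly. There is no feedback.

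\subsection{Channel model}
In block $t$, which consists of $T\geq1$ channel uses, receiver $k$ observes
\begin{equation}\label{eq:model}
\vec r_{k,t}=\sum_{l=1}^Lh_{k,l,t}\,\vec s_{l,t}+\vec z_{k,t}\in\mathbb C^T,\qquad h_{k,l,t}=\bar h_{k,l,t}\,e^{j\sigma\theta_{k,l,t}},\qquad \sigma:=P^{-\alpha/2}.
\end{equation}
The noise is white with $\mathcal{CN}(0,1)$ entries, and a code of $N$ blocks must satisfy $\sum_{t=1}^N\E\|\vec s_{l,t}\|^2\leq NTP$ for each $l$. We make the following assumptions.
\begin{itemize}[leftmargin=*]
\item The nominal channel $\bar{\vec H}_t=(\bar h_{k,l,t})\in\mathbb C^{K\times L}$ is a stationary and ergodic process whose law does not depend on $P$. It satisfies $0<h_{\min}\leq|\bar h_{k,l,t}|\leq h_{\max}<\infty$. All nodes know it, even non-causally.
\item The phase errors are independent of the nominal channel, the messages, the transmitted signals, and the noise. For each $k$, the variables $\{\theta_{k,l,t}\}_{l,t}$ are i.i.d. with an arbitrary density $f$ on $[-\pi,\pi]$ that does not depend on $P$.
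\item The dependence of the errors across $k$ is arbitrary. In particular, $\theta_{k,l,t}=\theta_{l,t}$ models oscillator offsets over a perfectly known propagation channel.
\item The exponent $\alpha\in[0,1]$ measures synchronization accuracy. The case $\alpha=0$ covers any accuracy that does not improve with the SNR. If in addition $f$ is uniform, the transmitters know only the magnitudes.
\end{itemize}

\subsection{Sum capacity and multiplexing gain}
Let $C(P)$ be the ergodic sum capacity per channel use, and define the sum multiplexing gain as $d:=\limsup_{P\to\infty}C(P)/\log P$. The following bound is the main result of this study.

\begin{proposition}\label{prop:main}
There is an absolute constant $c_0$ such that, for all $K$, $L$, $T$, and all channels of the form \eqref{eq:model},
\begin{equation*}
d\leq 2\alpha K+c_0\sqrt K\,\log(2K)\log(2KL).
\end{equation*}
\end{proposition}
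\begin{proof}
See Section~\ref{sec:converse}.
\end{proof}

The next result shows that neither term can be dropped.

\begin{proposition}\label{prop:ach}
Let $\vec B_t$ be the matrix with entries $|\bar h_{k,l,t}|^2$, and let $T_0:=2\sqrt K\,K^{\sqrt K}$. Then
\begin{equation*}
d\geq\max\left\{\alpha\,\E[\rank\,\bar{\vec H}_t],\ \frac12\Big(1-\frac{T_0}{T}\Big)\E\big[\sqrt{\rank\,\vec B_t}\,\big]\right\}.
\end{equation*}
\end{proposition}
\begin{proof}
See Section~\ref{sec:schemes}.
\end{proof}

We now specialize to intermittent fading. Suppose that the links are blocked according to independent stationary and ergodic binary Markov chains with blockage probability $p_B\in(0,1)$, as in \cite{miretti}. Let $|\bar h_{k,l,t}|=1$ on a clear link and $|\bar h_{k,l,t}|=\kappa\in(0,1)$ on a blocked link, and let the nominal phases be independent of the blockages.

\begin{corollary}\label{cor:law}
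Fix $p_B$, $\kappa$, and $a\geq1$. If $K\leq L\leq K^a$ and $T\geq2T_0$, then, as $K\to\infty$,
\begin{equation*}
(1-o(1))\max\{\alpha K,\sqrt K/4\}\leq d\leq2\alpha K+O(\sqrt K\log^2K).
\end{equation*}
In particular, $d=K^{1/2+o(1)}$ for $\alpha=0$ and every density $f$.
\end{corollary}
\begin{proof}
We bound the ranks as in \cite{odlyzko}. Given the nominal phases, the entries of $\bar{\vec H}_t$ are independent, and each takes any given value with probability at most $p:=\max\{p_B,1-p_B\}$. A vector in a subspace of dimension $i$ is fixed by $i$ suitable coordinates. Hence row $k$ lies in the span of the earlier rows with probability at most $p^{L-k+1}$, and the expected rank is at least $K-p/(1-p)$. The same holds for $\vec B_t$. Since $\sqrt r\geq r/\sqrt K$ for $r\leq K$, the claim follows from Propositions~\ref{prop:main} and~\ref{prop:ach}.
\end{proof}

\begin{remark}
For one user, knowing the blockages does not increase capacity \cite{miretti}. For $K$ users and uniform phases the situation is different. Without this knowledge the receivers are statistically identical and $d=1$. With it, $d=K^{1/2+o(1)}$. Knowing every phase to within a thousandth of a degree does not improve this exponent.
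\end{remark}

\begin{remark}
The bound in Proposition~\ref{prop:main} does not depend on $h_{\min}$, but it needs $h_{\min}>0$, since a diagonal channel has $d=K$. Thus any finite blockage attenuation is covered, while the idealized on-off case $\kappa=0$ is covered only by the lower bound. All results take $P\to\infty$ with the other parameters fixed.
\end{remark}

\section{A converse for arbitrary codes}
\label{sec:converse}
We will give all receivers a common piece of side information, namely an ellipsoid that contains the transmitted signals. It is chosen so that further side information cannot shrink it cheaply. The inverse theorem then shows that the interference fills almost all of this ellipsoid at every receiver, which leaves little room for the desired message.

\subsection{Entropies at the noise resolution}
Identify $\mathbb C^T$ with $\mathbb R^n$, where $n:=2T$, and put $\Omega:=NT\log P$. An \emph{array} is a tuple $\vec X=(\vec X_1,\ldots,\vec X_N)$ of real $n\times\ell$ matrices, and a \emph{column} is an array with $\ell=1$. All algebraic operations on tuples act block by block. An array is \emph{integer} if its entries are integers of magnitude at most $P^2$. We use two conventions.

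First, an array that appears in an entropy or a mutual information stands for its floor. Coefficients, phases, and other side information are not rounded.

Second, $a\lesssim b$ means $a\leq b+N\cdot o(\log P)$ as $P\to\infty$. In this section and in the appendix, the terms $o(\cdot)$ and $O(\cdot)$ may depend on $T,K,L,f,\alpha,h_{\min},h_{\max}$, on the numbers of columns, and on the parameters $m,i,q$ below. They never depend on $N$ or on the laws of the arrays. Consequently, every statement can be applied conditionally on a further random variable and then averaged. The displayed constants contain no hidden dependence on $T$.

An integer random variable $k$ satisfies $H(k)\leq2\E\log(1+|k|)+2$, by comparison with the distribution proportional to $(1+|k|)^{-2}$. Hence, if $\hat{\vec A}$ is a function of $V$, then
\begin{equation}\label{eq:round}
H(\vec A|V)\leq2n\ell\sum_{t=1}^N\Big(1+\E\log\big(2+\|\vec A_t-\hat{\vec A}_t\|\big)\Big).
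\end{equation}
We say that $V$ \emph{determines} $\vec A$ if $H(\vec A|V)\lesssim0$. By \eqref{eq:round}, this holds if the mean error per block is $O(1)$. It also holds if the error in each block is always $O(P)$, and is $O(\log P)$ with probability $1-o(1)$. Finally, if each of $V_1$ and $V_2$ determines $\vec A$, then
\begin{equation}\label{eq:submod}
H(\vec A)\lesssim H(V_1)+H(V_2)-H(V_1,V_2),
\end{equation}
because $I(V_1;V_2)\geq H(\vec A)-H(\vec A|V_1)-H(\vec A|V_2)$.

\subsection{Ellipsoidal descriptions}
A \emph{filter} is a tuple $\vec F$ of invertible $n\times n$ matrices of operator norm at most one. Its log-volume is $\nu(\vec F):=-\sum_t\log|\det\vec F_t|\geq0$. For a nonempty set $\set S$ of integer arrays, let $\vol(\set S)$ be the least $\nu(\vec F)$ such that all columns of $\vec F_t(\vec X_t-\vec X'_t)$ have norm at most $2$, for all $t$ and all $\vec X,\vec X'\in\set S$. We fix a minimizer and call it the filter of $\set S$. For a random integer array $\vec X$ and $m>0$, define
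\begin{equation}\label{eq:Phi}
\Phi_m(\vec X):=\min\big\{I(\vec X;\set S)+m\,\E[\vol(\set S)]\big\},
\end{equation}
where $\set S$ ranges over the random sets that contain $\vec X$ almost surely. The alphabets are finite, so the minimum is attained. We write $\Phi_m(\vec X|V)$ for the average of $\Phi_m$ over the conditional laws of $\vec X$ given $V$.

\begin{proposition}\label{prop:basic}
The following properties hold.
\begin{enumerate}[label=(\roman*)]
\item If a filter $\vec F$ and an array $\hat{\vec A}$ are functions of $Z$, and $\|\vec F_t\vec X_t-\hat{\vec A}_t\|=O(1)$ for all $t$, then $\Phi_m(\vec X)\lesssim I(\vec X;Z)+m\E[\nu(\vec F)]$. In particular, $\Phi_m(\vec X)\lesssim4m\Omega$.
\item $\Phi_m(\vec X|V)\leq\Phi_m(\vec X)\leq\Phi_m(\vec X|V)+I(\vec X;V)$.
\item Deleting columns does not increase $\Phi_m$. If $\vec X^1,\ldots,\vec X^q$ are independent, then $\Phi_{qm}([\vec X^1,\ldots,\vec X^q])\geq\sum_s\Phi_m(\vec X^s)$.
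\item If $\vec X\in\set S$ and $\vec g$ is a tuple of vectors of norm $O(1)$, then $H(\vec X\vec g|\set S,\vec g)\lesssim\E[\vol(\set S)]$. In particular, $H(\vec v)\lesssim\Phi_1(\vec v)$ for an integer column $\vec v$.
\item If $\set S$ attains \eqref{eq:Phi}, then every $V$ satisfies $\Phi_m(\vec X|\set S,V)\geq m\E[\vol(\set S)]-I(\vec X;V|\set S)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $\set S$ consist of all integer arrays that obey the stated bound, and divide $\vec F$ by a constant. For the last claim take $\vec F_t=P^{-2}\vec I$.

(ii) If $\set S$ is generated from $\vec X$ alone, then $I(\vec X;\set S|V)\leq I(\vec X;\set S)$. For any $\set S$, we have $I(\vec X;\set S)\leq I(\vec X;\set S|V)+I(\vec X;V)$.

(iii) Projecting $\set S$ onto some of the columns does not increase $\vol(\set S)$. Independence gives $\sum_sI(\vec X^s;\set S)\leq I(\vec X^1,\ldots,\vec X^q;\set S)$.

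(iv) Let $\vec F$ be the filter of $\set S$. Since $\vec F_t$ is a contraction, the unit cubes at the possible values of $\lfloor\vec X_t\vec g_t\rfloor$ lie in a translate of $\{\vec a:\|\vec F_t\vec a\|\leq O(1)\}$. Their number is therefore $O(1/|\det\vec F_t|)$.

(v) By (ii), $\Phi_m(\vec X|\set S,V)\geq\Phi_m(\vec X)-I(\vec X;\set S)-I(\vec X;V|\set S)$.
\end{proof}

\subsection{Gaussian coefficients}
Property (iv) bounds an entropy by a log-volume. We need the opposite direction, and we first obtain it for real Gaussian coefficients. A \emph{measurement} of $\vec X$ is a pair $(\vec g,\lfloor\vec X\vec g\rfloor)$, where $\vec g$ is a fresh tuple of $N$ independent $\mathcal N(\vec0,\vec I_\ell)$ vectors. Let $\set L_r$ be a list of $r$ measurements, and define
\begin{equation*}
a_r(\vec X):=H(\vec X\vec g\,|\,\vec g,\set L_r),\qquad r\geq0.
\end{equation*}
This sequence is nonincreasing. Let $\rho$ be an independent random variable with $\P(\rho=r)=\frac13(\frac23)^{r-1}$ for $r\geq1$, so that $\E[\rho]=3$. Let $\rho^{(i)}$ be a sum of $i$ independent copies of $\rho$, with $\rho^{(0)}=0$.

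\begin{proposition}\label{prop:gauss}
For every random integer array $\vec X$ and all integers $m\geq1$ and $i\geq0$,
\begin{equation*}
\Phi_m(\vec X|\set L_{\rho^{(i)}})\lesssim(m+6\cdot2^{-i})\,a_0(\vec X).
\end{equation*}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:gauss}.
\end{proof}

The loss is exponentially small in the number of measurements. As a result, a short random combination of independent copies of a column already has almost as much entropy as an ellipsoidal description predicts. For $i\geq3$, put
\begin{equation}\label{eq:bdelta}
\delta:=7\cdot2^{-i},\qquad b:=\text{the power of two in }[12i^2,24i^2).
\end{equation}

\begin{proposition}\label{prop:fill}
Let $q\geq1$ be an integer, and let $\vec v^1,\ldots,\vec v^{bq}$ be independent copies of an integer column $\vec v$. Then
\begin{equation*}
a_0([\vec v^1,\ldots,\vec v^{bq}])\gtrsim(1-\delta)\,q\,\Phi_{1/q}(\vec v).
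\end{equation*}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:fill}.
\end{proof}

\subsection{Random phases}
The next statement says the following. Suppose that adding a random real multiple of $\vec v$ does not increase the entropy of $\vec y$, and that $\vec v$ is nearly independent of $\vec y$. Then blurring $\vec y$ by a whole ellipsoid attached to $\vec v$ costs little entropy as well.

\begin{proposition}\label{prop:absorb}
Let $\vec v$ be an integer column, $\vec y$ a bounded column, and $\omega$ a random variable independent of $\vec v$. Let $\tau$ be a tuple of independent $\mathcal N(0,1)$ scalars, independent of $(\vec v,\vec y,\omega)$, and put
\begin{equation*}
\epsilon:=I(\vec v;\vec y|\omega),\qquad\eta:=H(\vec y+\tau\vec v|\tau,\omega)-H(\vec y|\omega).
\end{equation*}
Let $q$ be a power of two and $J:=bq$. Let $\set S$ attain $\Phi_{1/q}(\vec v)$ and be generated from $\vec v$ alone, and let $\vec F$ be its filter. Then
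\begin{equation*}
H(\vec F\vec y|\set S,\omega)+(1-\delta)\E[\nu(\vec F)]\lesssim H(\vec y|\omega)+J(2+\log J)\,\epsilon+J\eta.
\end{equation*}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:absorb}.
\end{proof}

A small rotation of one phase adds a real multiple of a tangent vector to the received signal, and it barely changes the law of that phase. Proposition~\ref{prop:absorb} thus applies to each transmitter in turn. Revealing the signal of that transmitter lowers the received entropy by at least $\epsilon$, which pays for an occasional enlargement of the ellipsoid. Since the circle is curved, two tangent vectors recover the whole signal, and this limits the amount of information revealed. The outcome is the following inverse theorem.

\begin{proposition}\label{prop:inverse}
Let $\vec x_1,\ldots,\vec x_L$ be arbitrarily dependent integer columns with entries of magnitude at most $2P$, and let $\vec X:=[\vec x_1,j\vec x_1,\ldots,\vec x_L,j\vec x_L]$. Let
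\begin{equation*}
\vec y:=\sum_{l=1}^L\bar h_le^{j\sigma\theta_l}\vec x_l,
\end{equation*}
where the $\bar h_{l,t}$ are deterministic with magnitudes in $[h_{\min},h_{\max}]$, and $\theta=(\theta_{l,t})$ is i.i.d. with density $f$ and independent of $\vec X$. Then, for every integer $m\geq1$,
\begin{equation*}
\Phi_m(\vec X)\lesssim m\,H(\vec y|\theta)+(2\alpha m+\Gamma_m)\,\Omega,\qquad\Gamma_m:=c_1\log^2(2m)\log^2(2mL),
\end{equation*}
where $c_1$ is an absolute constant.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:inverse}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}
Take a code with achievable rates $R_1,\ldots,R_K$, and take $N$ so large that Fano's inequality leaves an equivocation of at most $N$ bits at each receiver. All information quantities below are conditioned on the nominal channel.

Put $\vec x_{l,t}:=\lfloor\vec s_{l,t}\rfloor$ if $\|\vec s_{l,t}\|\leq P$, and $\vec x_{l,t}:=\vec0$ otherwise. Form $\vec X$ as in Proposition~\ref{prop:inverse}, and let $\vec y_k:=\sum_lh_{k,l}\vec x_l$. We can write $\vec r_k=\lfloor\vec y_k\rfloor+\vec e_k+\vec z_k$. Since $\|\vec s_{l,t}-\vec x_{l,t}\|\leq\sqrt n+\|\vec s_{l,t}\|^2/P$, the mean norm of $\vec e_k$ per block is $O(1)$. The unrounded output $\vec r_k$ thus carries little information about $W_k$ beyond $(\lfloor\vec y_k\rfloor,\theta)$. Indeed, $\lfloor\vec e_k\rfloor$ contributes $O(N)$ bits by \eqref{eq:round}, and the fractional part of $\vec e_k$, seen through Gaussian noise, contributes $O(N)$ bits. Therefore
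\begin{equation}\label{eq:fano}
H(W_k|\vec y_k,\theta)\lesssim0,\qquad H(W_k)\lesssim H(\vec y_k|\theta)\lesssim2\Omega,
\end{equation}
where the last step holds because $\vec y_k$ has $nN$ entries of size $O(P)$.

Let $\set S$ attain $\Phi_m(\vec X)$ and be generated from $\vec X$ and the nominal channel alone. The phases are then independent of $(\vec X,\set S,W_1,\ldots,W_K)$. Proposition~\ref{prop:basic}(iv) gives $H(\vec y_k|\set S,\theta)\lesssim\E[\vol(\set S)]$. Proposition~\ref{prop:inverse}, applied given $(\set S,W_k)$, and Proposition~\ref{prop:basic}(v) give
\begin{align*}
H(\vec y_k|\set S,W_k,\theta)&\gtrsim\frac1m\Phi_m(\vec X|\set S,W_k)-\Big(2\alpha+\frac{\Gamma_m}m\Big)\Omega\\
&\geq\E[\vol(\set S)]-\frac{H(W_k)}m-\Big(2\alpha+\frac{\Gamma_m}m\Big)\Omega.
\end{align*}
Subtracting and using \eqref{eq:fano}, we obtain
\begin{equation*}
H(W_k|\set S)\lesssim I(W_k;\vec y_k|\set S,\theta)\lesssim\Big(2\alpha+\frac{\Gamma_m+2}m\Big)\Omega.
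\end{equation*}
The set $\set S$ is the same for all receivers, and $I(\vec X;\set S)\leq\Phi_m(\vec X)\lesssim4m\Omega$. Since $NT\sum_kR_k\leq I(\vec X;\set S)+\sum_kH(W_k|\set S)$, it follows that
\begin{equation*}
(\forall m\geq1)\quad d\leq2\alpha K+4m+\frac{K(\Gamma_m+2)}m.
\end{equation*}
Choose $m=\lceil\sqrt K\log(2K)\log(2KL)\rceil$. If $m>K$, the claim follows from the trivial bound $d\leq K$. Otherwise $K\Gamma_m\leq c_1m^2$ and $K\leq m^2$, so that $d\leq2\alpha K+(c_1+6)m$.\hfill$\square$

\section{Transmission schemes}
\label{sec:schemes}
This section proves Proposition~\ref{prop:ach}. Both schemes work within one block, so we omit $t$. Their $O(1)$ terms may depend on $\bar{\vec H}$, and the ergodic bounds follow by averaging and Fatou's lemma. Neither scheme needs $h_{\min}>0$.

\subsection{Coherent joint transmission}
The first bound is the standard one for zero-forcing with noisy CSIT \cite{jindal}. Let $r:=\rank\,\bar{\vec H}$, select an invertible $r\times r$ submatrix, and use its inverse to precode $r$ Gaussian symbols of power proportional to $P^\alpha$. Since $|h_{k,l}-\bar h_{k,l}|\leq\pi h_{\max}P^{-\alpha/2}$, each selected receiver sees its symbol with mean squared error $O(1)$. It obtains the rate $\alpha\log P-O(1)$.

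\subsection{Space-time coding}
The second scheme uses no phase knowledge. It combines conjugated transmission \cite{alamouti} with the subset indexing familiar from maximal-rate orthogonal designs \cite{liang}. The usefulness of improper signaling against interference goes back to \cite{cjw}.

Let $r:=\rank\,\vec B$, and keep $r$ transmitters and $r$ receivers for which $\vec B$ is invertible. Consider the vector space with an orthonormal basis $\vec e_{\set A}$ indexed by the subsets $\set A\subseteq\{1,\ldots,r\}$. Define the real matrices $\vec E_l$ of exterior multiplication by
\begin{equation*}
\vec E_l\vec e_{\set A}:=\begin{cases}(-1)^{|\{l'\in\set A:\,l'<l\}|}\,\vec e_{\set A\cup\{l\}}&\text{if }l\notin\set A,\\ \vec0&\text{otherwise.}\end{cases}
\end{equation*}
They obey the canonical anticommutation relations: $\vec E_l^\T\vec E_{l'}+\vec E_{l'}\vec E_l^\T$ equals $\vec I$ if $l=l'$, and vanishes otherwise. Let $s:=\lceil\sqrt r\rceil-1$. The data vector $\vec u_k$ of receiver $k$ has one Gaussian symbol for each subset of size $s$, with power a small enough constant times $P$.

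A frame consists of $r+1$ parts. In part $k\in\{1,\ldots,r\}$, transmitter $l$ sends $\vec E_l^\T\vec u_k$, which takes $\binom r{s-1}$ channel uses. In part $0$, it sends $\sum_k[\vec B^{-1}]_{l,k}\vec E_l\vec u_k^*$, which takes $\binom r{s+1}$ channel uses. Receiver $k_0$ forms
\begin{equation*}
\vec A:=\sum_lh_{k_0,l}\vec E_l^\T,\qquad\vec A_k:=\sum_lh_{k_0,l}^*[\vec B^{-1}]_{l,k}\vec E_l.
\end{equation*}
Up to noise, it observes $\vec A\vec u_k$ in part $k$, and the conjugate of $\sum_k\vec A_k\vec u_k$ in part $0$. It can therefore compute
\begin{equation*}
\vec A\sum_k\vec A_k\vec u_k+\sum_k\vec A_k\vec A\vec u_k=\sum_k\sum_l|h_{k_0,l}|^2[\vec B^{-1}]_{l,k}\,\vec u_k=\vec u_{k_0},
\end{equation*}
up to noise of variance $O(1)$. Each symbol carries $\log P-O(1)$ bits. The frame length divided by $\binom rs$ equals
\begin{equation*}
\frac{rs}{r-s+1}+\frac{r-s}{s+1}\leq s+\frac{r+1}{s+1}\leq2\sqrt r.
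\end{equation*}
The first inequality follows from $s^2\leq r$, and the second is equivalent to $(s+1-\sqrt r)^2\leq s$, which holds by the choice of $s$. The frame thus delivers at least $\sqrt r/2$ symbols per channel use. Its length is at most $T_0$, so whole frames fill at least a fraction $1-T_0/T$ of the block. This proves Proposition~\ref{prop:ach}.

\section{Conclusion}
\label{sec:conclusion}
Coding cannot replace phase synchronization. When every transmitter reaches every receiver and the number of transmitters is polynomial in $K$, phase errors of any fixed density limit the multiplexing gain to $\sqrt K$ up to logarithmic factors. The order $\sqrt K$ is achievable from the magnitudes alone. Linear scaling within our model requires errors that decay as a power of the SNR. It remains open to remove the logarithms, to find the exact coefficient of $\alpha K$, and to treat random on-off blockages, phase errors with memory, and receivers with several ports.

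\appendix

\subsection{Proof of Proposition~\ref{prop:gauss}}
\label{app:gauss}
We use two lemmas. The first gives a bound with a loss proportional to $T$. The second allows us to halve this loss as often as we wish.

\begin{lemma}\label{lem:collision}
For every integer $m\geq1$, $\Phi_m(\vec X)\lesssim m\,a_0(\vec X)+16T\Omega$.
\end{lemma}
\begin{proof}
Let $\vec G$ collect the coefficients of $m$ measurements, and let $p$ be the law of $\vec X$. For two integer arrays $\vec X$ and $\vec X'$, put $\vec D:=\vec X-\vec X'$ and $\vec F_t:=(\vec I+\vec D_t\vec D_t^\T)^{-1/2}$. If $\lfloor\vec X\vec G\rfloor=\lfloor\vec X'\vec G\rfloor$, then $\|\vec D_t\vec G_t\|^2\leq nm$ for all $t$. By Markov's inequality, the probability of this event over $\vec G$ is at most
\begin{equation*}
\prod_te^{nm/2}\,\E\big[e^{-\|\vec D_t\vec G_t\|^2/2}\big]=e^{nmN/2}\,2^{-m\nu(\vec F)}.
\end{equation*}
Put $\zeta(\vec X):=\sum_{\vec X'}p(\vec X')2^{-m\nu(\vec F)}$. Jensen's inequality in $\vec G$ gives
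\begin{equation*}
m\,a_0(\vec X)\geq H(\vec X\vec G|\vec G)\gtrsim\E[-\log\zeta(\vec X)].
\end{equation*}
Now draw $\vec X'$ from the conditional law $\tilde p(\vec X'|\vec X):=p(\vec X')2^{-m\nu(\vec F)}/\zeta(\vec X)$. Under this coupling,
\begin{equation*}
\E[-\log\zeta(\vec X)]=\E\Big[\log\frac{\tilde p(\vec X'|\vec X)}{p(\vec X')}\Big]+m\E[\nu(\vec F)]\geq I(\vec X;\vec X')+m\E[\nu(\vec F)].
\end{equation*}
The entries of $\vec D_t\vec D_t^\T$ are integers of size $O(P^4)$. Hence the exact value of $\vec F$ is described by at most $4n^2N\log P+O(N)=16T\Omega+O(N)$ bits. Since $\|\vec F_t\vec D_t\|\leq\sqrt n$, Proposition~\ref{prop:basic}(i) with $Z=(\vec X',\vec F)$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:double}
Let $\vec X^1$ and $\vec X^2$ be conditionally independent copies of $\vec X$ given $\set L_\rho$, and let $\tilde{\vec X}:=[\vec X^1,\vec X^2]$. Then $a_0(\tilde{\vec X}|\set L_\rho)\lesssim a_0(\vec X)$, where the left side is the average of $a_0$ over the conditional laws of $\tilde{\vec X}$.
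\end{lemma}
\begin{proof}
Write $a_r=a_r(\vec X)$. First take the copies given a single measurement $\set L_1=(\vec e,\lfloor\vec X\vec e\rfloor)$. Let $\vec g$ and $\vec g'$ be fresh coefficients, condition on $(\vec e,\vec g,\vec g')$, and put
\begin{equation*}
V_1:=(\vec X^1\vec g,\ \vec X^2\vec g'),\qquad V_2:=\big(\vec X^1(\vec g+\vec e),\ \vec X^2(\vec g'-\vec e)\big).
\end{equation*}
Since $\lfloor\vec X^1\vec e\rfloor=\lfloor\vec X^2\vec e\rfloor$, each of $V_1$ and $V_2$ determines $\vec X^1\vec g+\vec X^2\vec g'$. Each copy on its own has the law of $\vec X$ and is independent of $(\vec e,\vec g,\vec g')$. Also, $\vec g+\vec e$ and $\vec g'-\vec e$ are standard Gaussian up to the factor $\sqrt2$, which is negligible by \eqref{eq:round}. Thus $H(V_1)\leq2a_0$ and $H(V_2)\lesssim2a_0$. The pair $(V_1,V_2)$ determines $(\vec X^1\vec e,V_1)$, whose entropy is $a_0+2a_1$ by conditional independence. Hence \eqref{eq:submod} gives $a_0(\tilde{\vec X}|\set L_1)\lesssim3a_0-2a_1$.

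Applying this given $\set L_{r-1}$ yields the bound $3a_{r-1}-2a_r$ for copies taken given $\set L_r$, with an error that is uniform in $r$. The average over $\rho$ telescopes:
\begin{equation*}
\sum_{r\geq1}\tfrac13\big(\tfrac23\big)^{r-1}(3a_{r-1}-2a_r)=\sum_{r\geq1}\Big[\big(\tfrac23\big)^{r-1}a_{r-1}-\big(\tfrac23\big)^ra_r\Big]=a_0.\qedhere
\end{equation*}
\end{proof}

We first prove the case $i=0$. We claim that, for each fixed $s\geq0$, all $m$ and $\vec X$ satisfy
\begin{equation}\label{eq:halve}
\Phi_m(\vec X)\lesssim(m+6)\,a_0(\vec X)+2^{-s}\,16T\Omega.
\end{equation}
Lemma~\ref{lem:collision} gives $s=0$. Suppose that the claim holds for $s$. We have $I(\vec X;\set L_\rho)\leq3a_0(\vec X)$. Proposition~\ref{prop:basic}(ii) and (iii), the claim for $2m$ and $\tilde{\vec X}$, and Lemma~\ref{lem:double} then give
\begin{equation*}
\Phi_m(\vec X)\leq3a_0(\vec X)+\tfrac12\Phi_{2m}(\tilde{\vec X}|\set L_\rho)\lesssim3a_0(\vec X)+(m+3)\,a_0(\vec X)+2^{-s-1}\,16T\Omega.
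\end{equation*}
This proves \eqref{eq:halve}. Since $s$ is arbitrary, its last term can be absorbed into the symbol $\lesssim$.

Now let $i\geq1$, and assume the proposition for $i-1$. Let $\set L'$ be a fresh list of $\rho^{(i-1)}$ measurements of $\tilde{\vec X}$. Splitting each coefficient vector into its two halves gives lists $\set L^1$ and $\set L^2$ of measurements of $\vec X^1$ and $\vec X^2$. These fix $\set L'$ up to one carry bit per entry, so $H(\set L'|\set L^1,\set L^2)\leq3inN$. Given $(\set L_\rho,\set L^1,\set L^2)$, the two copies remain independent, and each has undergone $\rho^{(i)}$ measurements. Proposition~\ref{prop:basic}(iii) and (ii), the induction hypothesis, and Lemma~\ref{lem:double} now give
\begin{align*}
2\Phi_m(\vec X|\set L_{\rho^{(i)}})&\leq\Phi_{2m}(\tilde{\vec X}|\set L_\rho,\set L^1,\set L^2)\lesssim\Phi_{2m}(\tilde{\vec X}|\set L_\rho,\set L^1,\set L^2,\set L')\\
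&\leq\Phi_{2m}(\tilde{\vec X}|\set L_\rho,\set L')\lesssim(2m+6\cdot2^{1-i})\,a_0(\vec X).
\end{align*}

\subsection{Proof of Proposition~\ref{prop:fill}}
\label{app:fill}
Put $\phi:=q\Phi_{1/q}(\vec v)$, $\mu:=1+6\cdot2^{-i}$, and $\lambda:=1-1/(6i)$. Let $\chi$ be an independent random variable with $\P(\chi=r)=(1-\lambda)\lambda^r$ for $r\geq0$. Since $\E[\lambda^{-\rho}]=1/(3\lambda-2)$, we have
\begin{equation}\label{eq:shift}
\P(\chi+\rho^{(i)}=r)\leq\E\big[\lambda^{-\rho^{(i)}}\big]\P(\chi=r)=\Big(1-\frac1{2i}\Big)^{-i}\P(\chi=r)\leq2\,\P(\chi=r).
\end{equation}
For $1\leq s\leq b$, let $\vec X^{(s)}:=[\vec v^1,\ldots,\vec v^{sq}]$ and $A_s:=\E[a_\chi(\vec X^{(s)})]$, and let $A_0:=0$. Given $\chi$ and the coefficients, the entropy of $\chi$ measurements of $\vec X^{(s)}$ is
\begin{equation*}
\sum_{r\geq0}\P(\chi>r)\,a_r(\vec X^{(s)})=\frac\lambda{1-\lambda}A_s=(6i-1)A_s.
\end{equation*}
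Fix $s$, let $\vec X'$ consist of the last $q$ columns of $\vec X^{(s)}$, and let $\set L_r$ refer to measurements of $\vec X^{(s)}$. Given $\vec X'$, these are measurements of $\vec X^{(s-1)}$ up to one bit per entry. Hence $I(\vec X';\set L_\chi)\lesssim(6i-1)(A_s-A_{s-1})$. By \eqref{eq:shift} and the nonnegativity of $I(\vec X';\set L_r)$,
\begin{equation*}
I(\vec X';\set L_{\chi+\rho^{(i)}})\lesssim B\,(A_s-A_{s-1}),\qquad B:=12i-2.
\end{equation*}
Apply Proposition~\ref{prop:gauss} with $m=1$, given $\set L_\chi$. Together with Proposition~\ref{prop:basic}(ii) and (iii), it gives
\begin{equation*}
\mu A_s\gtrsim\Phi_1(\vec X^{(s)}|\set L_{\chi+\rho^{(i)}})\geq\Phi_1(\vec X')-I(\vec X';\set L_{\chi+\rho^{(i)}})\gtrsim\phi-B\,(A_s-A_{s-1}).
\end{equation*}
Equivalently, $\phi-\mu A_s\lesssim\frac B{B+\mu}(\phi-\mu A_{s-1})$. We iterate $b\geq12i^2$ times and use $\frac B{B+\mu}\leq1-\frac1{12i}$, which gives $\phi-\mu A_b\lesssim e^{-i}\phi$. Finally,
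\begin{equation*}
a_0(\vec X^{(b)})\geq A_b\gtrsim\frac{1-e^{-i}}{1+6\cdot2^{-i}}\,\phi\geq(1-\delta)\phi.
\end{equation*}

\subsection{Proof of Proposition~\ref{prop:absorb}}
\label{app:absorb}
By \eqref{eq:round}, we may replace $\vec y$ by $\lfloor\vec y\rfloor$. Since $\set S$ is generated from $\vec v$ alone,
\begin{equation}\label{eq:eps}
I(\set S;\vec y|\omega)+I(\vec v;\vec y|\set S,\omega)=\epsilon,\qquad I(\vec v;\omega|\set S)=0.
\end{equation}
Let $\vec v^1,\ldots,\vec v^J$ be conditionally independent copies of $\vec v$ given $(\vec y,\set S,\omega)$. Let $\tau^1,\ldots,\tau^J$ be fresh copies of $\tau$, and put $\vec u_r:=\sum_{s\leq r}\tau^s\vec v^s$. Write $\bar H$ and $\bar I$ for quantities conditioned on $\set S$, $\omega$, and all $\tau^s$. We bound $\bar H(\vec y+\vec u_J)$ from both sides.

For the upper bound, let $e_r:=\bar H(\vec y+\vec u_r)-\bar H(\vec y)$. By \eqref{eq:eps}, we have $e_1\leq\eta+\epsilon$, and conditional independence gives
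\begin{equation*}
\bar I(\vec u_r;\vec y)\leq\bar I(\vec v^1,\ldots,\vec v^r;\vec y)\leq r\epsilon.
\end{equation*}
Put $\vec u'_r:=\vec u_{2r}-\vec u_r$. Each of the pairs $(\vec y+\vec u_r,\vec u_r')$ and $(\vec y+\vec u_r',\vec u_r)$ determines $\vec y+\vec u_{2r}$. Together they determine $(\vec y,\vec u_r,\vec u'_r)$, whose entropy is $\bar H(\vec y)+2\bar H(\vec u_r|\vec y)$. Hence \eqref{eq:submod} gives
\begin{equation*}
e_{2r}\lesssim2e_r+2\bar I(\vec u_r;\vec y)\leq2e_r+2r\epsilon.
\end{equation*}
Since $J$ is a power of two, we get $e_J\lesssim Je_1+J\epsilon\log J$. Therefore
\begin{equation}\label{eq:upper}
\bar H(\vec y+\vec u_J)\lesssim H(\vec y|\omega)+J(1+\log J)\,\epsilon+J\eta.
\end{equation}

For the lower bound, note that all $\vec v^s$ lie in $\set S$. Thus $\vec F\vec u_J$ is a function of $\set S$ and the $\tau^s$, up to a mean error $O(1)$ per block. It follows that each of $\vec y+\vec u_J$ and $\vec y$ determines $\vec F\vec y$, and \eqref{eq:submod} gives
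\begin{equation}\label{eq:lower}
\bar H(\vec y+\vec u_J)\gtrsim\bar H(\vec F\vec y)+\bar H(\vec u_J|\vec y).
\end{equation}
Proposition~\ref{prop:fill}, applied given $(\vec y,\set S,\omega)$, then Proposition~\ref{prop:basic}(v) and \eqref{eq:eps} yield
\begin{equation*}
\bar H(\vec u_J|\vec y)\gtrsim(1-\delta)\,q\,\Phi_{1/q}(\vec v|\set S,\vec y,\omega)\geq(1-\delta)\E[\nu(\vec F)]-q\epsilon.
\end{equation*}
Combining this with \eqref{eq:upper}, \eqref{eq:lower}, and $q\leq J$ proves the proposition.

\subsection{Proof of Proposition~\ref{prop:inverse}}
\label{app:inverse}
Take $i:=\lceil\log(14m)\rceil$ in \eqref{eq:bdelta}, so that $\delta\leq1/(2m)$. Put
\begin{equation*}
D:=\lceil\log(2L)\rceil,\qquad\gamma:=b\,(2+\log b+D),\qquad M_w:=P^{2^{1-w}}\quad(0\leq w\leq D).
\end{equation*}
Note that $M_w^2=M_{w-1}$. The contribution of transmitter $l$ to $\vec y$ equals $\bar h_l\vec x_l+\vec U_l\,\vec c(\theta_l)$, where
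\begin{equation*}
\vec U_l:=[\sigma^2\bar h_l\vec x_l,\ \sigma j\bar h_l\vec x_l],\qquad\vec c(\vartheta):=\Big(\frac{\cos(\sigma\vartheta)-1}{\sigma^2},\ \frac{\sin(\sigma\vartheta)}\sigma\Big)^\T.
\end{equation*}
The curve $\vec c$ satisfies $\|\vec c'\|\leq4$ on $[-\pi,\pi]$ and $\|\vec c''\|\leq1$ on $\mathbb R$. Moreover,
\begin{equation}\label{eq:det}
\det[\vec c'(\vartheta),\vec c'(\hat\vartheta)]=\sin\big(\sigma(\hat\vartheta-\vartheta)\big)/\sigma.
\end{equation}

Starting from a constant $Z_0$ and $\vec F^0=\vec I$, we construct side information $Z_l$ and filters $\vec F^l$, for $l=1,\ldots,L$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $Z_l$ includes $Z_{l-1}$, $\theta_l$, and $\vec F^l$. The pair $(\vec X,Z_l)$ is independent of $(\theta_{l+1},\ldots,\theta_L)$.
\item For $l'\leq l$, the array $\vec F^l\vec U_{l'}$ is within $O(1)$ of a function of $Z_l$ in every block.
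\item The potential $\Pi_l:=H(\vec F^l\vec y|Z_l,\theta)+(1-\delta)\E[\nu(\vec F^l)]$ satisfies $\Pi_l\lesssim\Pi_{l-1}$.
\item $I(\vec X;Z_l|Z_{l-1})\lesssim4D\gamma\,\E[\nu(\vec F^l)-\nu(\vec F^{l-1})]+8D\Omega/L$.
\end{enumerate}

\subsubsection{Decomposition into scales}
Fix $l$. Let $\tilde{\vec y}:=\vec F^{l-1}\vec y$, and write $\bar H$ and $\bar I$ for quantities conditioned on $(Z_{l-1},\theta)$. Put $\vec\xi:=\lfloor\vec F^{l-1}\vec U_l\rfloor$, whose entries are $O(P)$. For $1\leq w\leq D$, define
\begin{equation*}
\Xi_w:=\big(\lfloor\vec\xi/M_1\rfloor,\ldots,\lfloor\vec\xi/M_w\rfloor\big),\qquad\vec v_w:=\big\lfloor\lfloor\vec\xi/M_w\rfloor\,\vec c'(\theta_l)\big\rfloor,
\end{equation*}
and let $\Xi_0$ be empty. For every $w\geq0$, $\Xi_w$ locates $\vec\xi$ to within $O(M_w)$ in each block. For large $P$, each $\vec v_w$ is an integer column. By (a) for $l-1$, the phases $\theta_l$ are independent of $(\vec X,Z_{l-1},\theta_{l+1},\ldots,\theta_L)$, and hence of $\vec\xi$.

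\begin{lemma}\label{lem:rotate}
With $\tau$ as in Proposition~\ref{prop:absorb}, $\bar H(\tilde{\vec y}+\tau\vec v_w|\tau,\Xi_{w-1})\lesssim\bar H(\tilde{\vec y}|\Xi_{w-1})$.
\end{lemma}
\begin{proof}
Let $\theta'$ be $\theta$ with $\theta_l$ replaced by $\theta_l+\tau/M_w$, and let $\tilde{\vec y}'$ be the corresponding filtered output. By Taylor's formula,
\begin{equation*}
\tilde{\vec y}'=\tilde{\vec y}+\frac\tau{M_w}\vec F^{l-1}\vec U_l\,\vec c'(\theta_l)+\vec F^{l-1}\vec U_l\,\vec\varrho,\qquad\|\vec\varrho_t\|\leq\frac{\tau_t^2}{M_{w-1}},
\end{equation*}
where $\vec\varrho$ is a function of $(\theta_l,\tau)$. In block $t$, the second term is within $O(|\tau_t|)$ of $\tau\vec v_w$. The third term is within $O(\tau_t^2)$ of a function of $(\Xi_{w-1},\theta_l,\tau)$. So, by \eqref{eq:round},
\begin{equation*}
\bar H(\tilde{\vec y}+\tau\vec v_w|\tau,\Xi_{w-1})\lesssim H(\tilde{\vec y}'|Z_{l-1},\Xi_{w-1},\theta').
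\end{equation*}
The entries of $\theta_l'$ are i.i.d. Their density is $f$ convolved with a Gaussian of vanishing variance, so it tends to $f$ in $L^1$. We can thus couple $\theta'_l$ with an i.i.d. tuple $\theta_l''$ of density $f$ so that they agree in each block with probability $1-o(1)$. This can be done independently of $\vec X$, $Z_{l-1}$, and the other phases. The two outputs coincide in the blocks where the phases agree, and both are $O(P)$ in all blocks. By \eqref{eq:round}, replacing $\theta_l'$ by $\theta_l''$ changes the right side by $N\cdot o(\log P)$. After this replacement, it equals $\bar H(\tilde{\vec y}|\Xi_{w-1})$.
\end{proof}

\begin{lemma}\label{lem:curved}
$\bar H(\Xi_w|\Xi_{w-1})\lesssim2\bar H(\vec v_w|\Xi_{w-1})$.
\end{lemma}
\begin{proof}
Let $\hat\theta_l$ be an independent copy of $\theta_l$, and define $\hat{\vec v}_w$ from it with the same $\vec\xi$. Conditioning on $\hat\theta_l$ changes neither side. In each block,
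\begin{equation*}
[\vec v_w,\hat{\vec v}_w]=\lfloor\vec\xi/M_w\rfloor\,[\vec c'(\theta_l),\vec c'(\hat\theta_l)]+O(1).
\end{equation*}
The difference $\hat\theta_{l,t}-\theta_{l,t}$ has a fixed density, and either $\sigma=1$ or $\sigma\to0$. In both cases, the determinant \eqref{eq:det} has magnitude at least $1/\log P$ with probability $1-o(1)$. On this event we recover block $t$ of $\lfloor\vec\xi/M_w\rfloor$ with error $O(\log P)$. Otherwise we estimate it by zero, with error $O(P)$. Hence $(\vec v_w,\hat{\vec v}_w)$ determines $\lfloor\vec\xi/M_w\rfloor$. The two columns have the same conditional entropy, and the lemma follows.
\end{proof}

Let $V_w:=(Z_{l-1},\theta_l,\Xi_{w-1})$. For each $q\in\{2,4,\ldots,2^D\}$, let $\set S_{w,q}$ attain $\Phi_{1/q}(\vec v_w|V_w)$ and be generated from $(\vec v_w,V_w)$ alone. Let $\vec F_{w,q}$ be its filter, and put $\nu_{w,q}:=\E[\nu(\vec F_{w,q})]$. Using $\set S_{w,q}$ as a candidate in \eqref{eq:Phi} shows that
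\begin{equation*}
\Phi_{2/q}(\vec v_w|V_w)\leq\Phi_{1/q}(\vec v_w|V_w)+\nu_{w,q}/q.
\end{equation*}
We sum over $q$ and use Proposition~\ref{prop:basic}(iv) and (i), which gives $H(\vec v_w|V_w)\lesssim\sum_q\nu_{w,q}/q+4\cdot2^{-D}\Omega$. In addition, $H(\vec\xi|\Xi_D)\lesssim2nN\log M_D=8\cdot2^{-D}\Omega$. The chain rule, Lemma~\ref{lem:curved}, and $2^D\geq2L$ now yield
\begin{equation}\label{eq:cost}
H(\vec\xi|Z_{l-1})=\bar H(\vec\xi)\lesssim2\sum_{w,q}\frac{\nu_{w,q}}q+\frac{8D}L\,\Omega.
\end{equation}

\subsubsection{The update}
Independently of everything else, select at most one pair $(w,q)$, each with probability $1/(2D\gamma q)$. These probabilities sum to at most $1/2$. If $(w,q)$ is selected, set $\vec F^l:=\vec F_{w,q}\vec F^{l-1}$. Otherwise set $\vec F^l:=\vec F^{l-1}$. Let $Z_l$ consist of $Z_{l-1}$, $\theta_l$, $\vec\xi$, the selection, the selected set $\set S_{w,q}$ if there is one, and $\vec F^l$.

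The construction does not involve $\theta_{l+1},\ldots,\theta_L$, so (a) holds. Property (b) holds because $\vec\xi$ is revealed and $\vec F_{w,q}$ is a contraction. The variable $Z_l$ is generated from $(Z_{l-1},\vec\xi)$ and independent randomness, so $I(\vec X;Z_l|Z_{l-1})\leq H(\vec\xi|Z_{l-1})$. Furthermore,
\begin{equation*}
\E[\nu(\vec F^l)-\nu(\vec F^{l-1})]=\frac1{2D\gamma}\sum_{w,q}\frac{\nu_{w,q}}q.
\end{equation*}
Thus (d) follows from \eqref{eq:cost}.

To prove (c), put $\epsilon_w:=\bar I(\vec v_w;\tilde{\vec y}|\Xi_{w-1})$ and $\epsilon:=\bar I(\vec\xi;\tilde{\vec y})$. Since $\vec v_w$ is a function of $(\Xi_w,\theta_l)$, the chain rule gives $\sum_w\epsilon_w\leq\epsilon$. Apply Proposition~\ref{prop:absorb} to $\vec v_w$ and $\tilde{\vec y}$, given $V_w$, with $\omega=(\theta_{l+1},\ldots,\theta_L)$. By Lemma~\ref{lem:rotate}, the average of $\eta$ over $V_w$ is $\lesssim0$. Also $J(2+\log J)\leq q\gamma$. Hence
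\begin{equation*}
\bar H(\vec F_{w,q}\tilde{\vec y}\,|\,\set S_{w,q},\Xi_{w-1})+(1-\delta)\nu_{w,q}\lesssim\bar H(\tilde{\vec y})+q\gamma\,\epsilon_w.
\end{equation*}
Conditioning on all of $\vec\xi$ can only decrease the left side. So, up to negligible terms, selecting $(w,q)$ increases the potential by at most $q\gamma\epsilon_w$. If no pair is selected, which happens with probability at least $1/2$, revealing $\vec\xi$ decreases the potential by exactly $\epsilon$. There are $D$ values of $q$, and therefore
\begin{equation*}
\Pi_l-\Pi_{l-1}\lesssim\sum_{w,q}\frac{\epsilon_w}{2D}-\frac\epsilon2\leq0.
\end{equation*}

\subsubsection{End of the proof}
By (c),
\begin{equation*}
(1-\delta)\E[\nu(\vec F^L)]\leq\Pi_L\lesssim\Pi_0=H(\vec y|\theta)\lesssim2\Omega.
\end{equation*}
Since $\delta\leq1/(2m)$, this gives $\E[\nu(\vec F^L)]\lesssim4\Omega$, and then $m\E[\nu(\vec F^L)]\lesssim mH(\vec y|\theta)+2\Omega$. Summing (d) over $l$ gives $I(\vec X;Z_L)\lesssim(16D\gamma+8D)\Omega$.

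In each block, $\sigma^2\vec x_l$ and $\sigma^2j\vec x_l$ are real combinations of the two columns of $\vec U_l$, with coefficients of magnitude at most $1/h_{\min}$. By (b), the array $\sigma^2\vec F^L\vec X$ is therefore within $O(1)$ of a function of $Z_L$ in every block. Since $\nu(\sigma^2\vec F^L)=\nu(\vec F^L)+2\alpha\Omega$, Proposition~\ref{prop:basic}(i) gives
\begin{equation*}
\Phi_m(\vec X)\lesssim m\,H(\vec y|\theta)+(2\alpha m+16D\gamma+8D+2)\,\Omega.
\end{equation*}
By the choice of $i$, $b$, and $D$, the quantity $16D\gamma+8D+2$ is at most $c_1\log^2(2m)\log^2(2mL)$ for an absolute constant $c_1$.

\begin{thebibliography}{99}
\bibitem{caire} G. Caire and S. Shamai, ``On the achievable throughput of a multiantenna Gaussian broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~7, 2003.
\bibitem{rogalin} R. Rogalin \emph{et al.}, ``Scalable synchronization and reciprocity calibration for distributed multiuser MIMO,'' arXiv:1310.7001, 2013.
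\bibitem{miretti} L. Miretti, G. Caire, and S. Sta\'nczak, ``Robust mmWave/sub-THz multi-connectivity using minimal coordination and coarse synchronization,'' arXiv:2308.02324, 2023.
\bibitem{xu} M. Xu, D. Guo, and M. L. Honig, ``Downlink noncoherent cooperation without transmitter phase alignment,'' arXiv:1209.2179, 2012.
\bibitem{mosquera} C. Mosquera, T. Ram\'irez, M. Caus, N. Noels, and A. Pastore, ``Non-coherent rate splitting for the MISO BC with magnitude CSIT,'' arXiv:1906.03863, 2019.
\bibitem{ozdogan} \"O. \"Ozdogan, E. Bj\"ornson, and J. Zhang, ``Performance of cell-free massive MIMO with Rician fading and phase shifts,'' arXiv:1903.07335, 2019.
\bibitem{kadan} F. E. Kadan, \"O. Halilo\u{g}lu, and A. Reial, ``Alamouti-like transmission schemes in distributed MIMO networks,'' arXiv:2302.03969, 2023.
\bibitem{freitas} M. M. M. Freitas, S. Buzzi, and G. Interdonato, ``Eliminating phase misalignments in cell-free massive MIMO via differential transmission,'' arXiv:2503.04935, 2025.
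\bibitem{jafargoldsmith} S. A. Jafar and A. J. Goldsmith, ``Isotropic fading vector broadcast channels: The scalar upper bound and loss in degrees of freedom,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~3, 2005.
\bibitem{lsw} A. Lapidoth, S. Shamai, and M. Wigger, ``On the capacity of fading MIMO broadcast channels with imperfect transmitter side-information,'' in \emph{Proc. Allerton Conf.}, 2005.
\bibitem{ais} A. G. Davoodi and S. A. Jafar, ``Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~10, 2016.
\bibitem{gou} T. Gou, S. A. Jafar, and C. Wang, ``On the degrees of freedom of finite state compound wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~6, 2011.
\bibitem{maddah} M. A. Maddah-Ali, ``On the degrees of freedom of the compound MISO broadcast channels with finite states,'' in \emph{Proc. IEEE ISIT}, 2010.
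\bibitem{wsk} H. Weingarten, S. Shamai, and G. Kramer, ``On the compound MIMO broadcast channel,'' in \emph{Proc. ITA Workshop}, 2007.
\bibitem{coherence} A. G. Davoodi and S. A. Jafar, ``Network coherence time matters: Aligned image sets and the degrees of freedom of interference networks with finite precision CSIT and perfect CSIR,'' arXiv:1705.02775, 2017.
\bibitem{tao} T. Tao, ``Sumset and inverse sumset theory for Shannon entropy,'' \emph{Combin. Probab. Comput.}, vol.~19, no.~4, 2010.
\bibitem{ggmt} W. T. Gowers, B. Green, F. Manners, and T. Tao, ``On a conjecture of Marton,'' \emph{Ann. of Math.}, vol.~201, no.~2, 2025.
\bibitem{flanders} H. Flanders, ``On spaces of linear transformations with bounded rank,'' \emph{J. London Math. Soc.}, vol.~37, 1962.
\bibitem{eldan} R. Eldan, ``Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation,'' \emph{Probab. Theory Related Fields}, vol.~176, 2020.
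\bibitem{odlyzko} A. M. Odlyzko, ``On subspaces spanned by random selections of $\pm1$ vectors,'' \emph{J. Combin. Theory Ser. A}, vol.~47, 1988.
\bibitem{jindal} N. Jindal, ``MIMO broadcast channels with finite-rate feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~11, 2006.
\bibitem{alamouti} S. M. Alamouti, ``A simple transmit diversity technique for wireless communications,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~16, no.~8, 1998.
\bibitem{liang} X.-B. Liang, ``Orthogonal designs with maximal rates,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~10, 2003.
\bibitem{cjw} V. R. Cadambe, S. A. Jafar, and C. Wang, ``Interference alignment with asymmetric complex signaling: Settling the H{\o}st-Madsen--Nosratinia conjecture,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.
\end{thebibliography}

\end{document}
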